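\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tobs}{t_{\rm obs}}
\newcommand{\ceq}{c_{\rm eq}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\zin}{\hat z_{\rm in}}
\newcommand{\zout}{\hat z_{\rm out}}

\begin{document}
\title{Logarithmic scaling in large deviations of local clustering in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rare fluctuations of the clustering around a tagged particle, in a two-dimensional system of interacting Brownian particles with linear size $L$. Dolezal and Jack conjectured that the dynamical free energy at bias $s$ has the form $\Psi(s\ln L)/\ln L$. We prove this directly from the Langevin dynamics, and we express $\Psi$ through the equation of state. The proof covers short-ranged repulsive potentials with an arbitrarily high cap on the energy per particle. It requires a mixing property of the equilibrium fluid, which we verify at low density, and at every density if the temperature is high. Without mixing, we prove bounds that identify $1/\ln L$ as the scale of the response. We also obtain the long-ranged density profile and the free energy for several tagged particles.
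\end{abstract}

\maketitle

\section{Introduction}

Time-averaged quantities in stochastic systems occasionally take values far from their means. The mechanisms of these \emph{large deviations} can be studied in \emph{biased ensembles of trajectories}, where a field $s$ couples to the quantity of interest~\cite{Touchette,Jack}. In diffusive systems the response to this field often comes from slow density fluctuations, which are described by macroscopic fluctuation theory (MFT)~\cite{Bertini}.

Dolezal and Jack~\cite{DJ} found that this happens even if the field acts on the clustering around a single \emph{tagged particle}. In one dimension they used MFT to calculate the dynamical free energy $\psi_L(s)$. In two dimensions they conjectured that $\psi_L(s)\approx\Psi(s\ln L)/\ln L$. This was supported by the growth of the variance and by a collapse of numerical data, but it was not derived, and the function $\Psi$ was not identified.

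Here we prove this scaling form for a class of interacting Brownian particles, with
\beq
\Psi(\lambda)=\max_\rho\left\{\lambda\,\ceq(\rho)-\frac{\pi}{2}\left[\int_{\rho_0}^{\rho}\frac{D(\rho')}{\sqrt{\sigma(\rho')}}\,d\rho'\right]^2\right\}.
\label{equ:intro}
\eeq
In this formula $\rho_0$ is the mean density and $\ceq$ is the equilibrium clustering. The mobility is $\sigma=D_0\rho$ and the diffusivity is $D=D_0\,dp/d\rho$, where $D_0$ is the bare diffusion constant and $p$ is the pressure in thermal units. The formula has an electrostatic interpretation. The MFT cost $\int D^2|\nabla\rho|^2/(4\sigma)$ is the energy of the potential $\int D\,d\rho/(2\sqrt\sigma)$, and a microscopic disc has capacity $2\pi/\ln L$. Our proof does not assume MFT.

The closest rigorous work concerns the occupation time of a fixed lattice site, for independent walkers~\cite{CG} and for the symmetric exclusion process~\cite{Landim,CLL}. In particular, Chang, Landim and Lee~\cite{CLL} introduced density profiles that vary with the logarithm of the distance. Their rate function is the cost in (\ref{equ:intro}) for the exclusion process, with $L$ replaced by the diffusion length. More recently, large deviations of local observables have been established for one-dimensional zero-range processes~\cite{ST}, and Gaussian fluctuations for two-dimensional non-gradient exclusion processes~\cite{GYZ}. Within MFT, fixed targets were treated in~\cite{MVK,AKM}, where the change of variable to $\int D\,d\rho/\sqrt\sigma$ also appears. From the theory of trapping reactions~\cite{BB,DGRS} we take the idea that a mobile particle can be confined at negligible cost.

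The continuum problem has difficulties that are absent for the exclusion process. The equilibrium state is correlated, and the local particle number is unbounded. Most importantly, the current is the divergence of a stress \emph{tensor}. The pressure changes by only $O(1/\ln L)$ when the distance from the tagged particle doubles, so a shear stress of that size would alter the answer. We therefore need local equilibrium to an accuracy better than $1/\ln L$, and we obtain it by a particle-insertion argument.

Sec.~\ref{sec:def} defines the model and states the results, and Sec.~\ref{sec:local} establishes local equilibrium. Sec.~\ref{sec:one} gives the proofs for one tagged particle, with a solvable example. Several tagged particles are treated in Sec.~\ref{sec:many}, and Sec.~\ref{sec:conc} discusses what remains open.

\section{Definitions}\label{sec:def}

\subsection{Model}

Particles $0,1,\dots,N$ move in a periodic square of side $L$, with $N/L^2\to\rho_0>0$. They obey
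\beq
\dot x_i=-\beta D_0\nabla_iU+\sqrt{2D_0}\,\eta_i ,
\eeq
where $\beta$ is the inverse temperature and the $\eta_i$ are independent white noises. The energy is
\beq
U=\sum_i\Theta(e_i),\qquad e_i=\frac12\sum_{j\ne i}v(x_i-x_j).
\eeq
The potential $v\geq0$ is radial, has a Lipschitz gradient, is positive at the origin, and vanishes beyond a distance $r_c$. The function $\Theta$ is smooth and non-decreasing, with $\Theta(0)=0$ and $\Theta(e)=\Theta_\infty$ for $e\ge K+1$.

The main example has $\Theta(e)=e$ for $e\le K$. Then $U$ is the usual pair energy unless some particle has energy above the cap $K$, which is fixed but arbitrarily large. (Saturation of this kind was introduced in spatial statistics by Geyer~\cite{Geyer}.) The Weeks-Chandler-Andersen (WCA) potential used in~\cite{DJ} is an allowed choice, because it can be flattened where $v>2K+2$ without changing $U$.

In derivations we set $\beta=D_0=r_c=1$, and $C$ denotes constants that do not depend on $L$, on box sizes, or on the configuration. A configuration is a finite set $\omega$. Adding or removing a particle gives $\omega\pm x$, and $n(B)$ is the number of particles in $B$. The insertion energy
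\beq
W(x,\omega)=U(\omega+x)-U(\omega)
\eeq
is non-negative and depends only on particles within distance $2$ of $x$.

The cap implies that, for every unit square $\Delta$,
\beq
\sum_{x_j\in\Delta}[\Theta_\infty-\Theta(e_j)]\le C,\qquad
\sum_{x_j\in\Delta}|W(x_j,\omega-x_j)-\Theta_\infty|\le C,\qquad 0\le W\le C .
\label{equ:sat}
\eeq
To see this, call particle $k$ unsaturated if $e_k\le K+1+\max v$. Since $v$ is positive near the origin, a unit square contains a bounded number of unsaturated particles, which gives the first bound. Next,
\[
W(x_j,\omega-x_j)=\Theta(e_j)+\sum_{k\neq j}\big[\Theta(e_k)-\Theta(e_k-\tfrac12v(x_j-x_k))\big].
\]
Only unsaturated $k$ contribute, and the sum over $j$ of the $k$th bracket is at most $e_k\max\Theta'$. The other two bounds follow.

\subsection{Clustering and biased ensembles}

Particle $0$ is tagged. Its clustering $c$ can be any measurable function of the relative positions of the particles within a fixed distance, with $0\le c\le c_{\max}$. An example is the overlap defined in~\cite{DJ}, truncated at an arbitrarily large value. The dynamical free energy is
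\beq
\psi_L(s)=\lim_{\tobs\to\infty}\psi_L(s,\tobs),\qquad
\psi_L(s,\tobs)=\frac1{\tobs}\ln\Big\langle e^{s\int_0^{\tobs}c(t)\,dt}\Big\rangle_0 ,
\eeq
where the dynamics starts from the Boltzmann distribution $\mu$. By reversibility and the Feynman-Kac formula~\cite{DV},
\beq
\psi_L(s)=\max_{\int\phi^2d\mu=1}\int\Big(sc\,\phi^2-D_0\sum_{i=0}^N|\nabla_i\phi|^2\Big)d\mu .
\label{equ:var}
\eeq
For the maximiser, $\phi^2\mu$ is the steady state of the biased ensemble, in which the mean clustering is $\langle c\rangle_s=\psi_L'(s)$. Our interest is in
\beq
\Psi_L(\lambda)=(\ln L)\,\psi_L(\lambda/\ln L).
\eeq

\subsection{Equilibrium states}

Let $\Lambda$ be a square of integer side $\ell$, centred at the origin. We write $\langle\cdot\rangle^\omega_{\Lambda,z}$ for the grand-canonical average in $\Lambda$ at fugacity $z$, with the particles of $\omega$ outside $\Lambda$ as boundary condition. Since $W\ge0$, this measure is dominated by a Poisson process of intensity $z$.

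By (\ref{equ:sat}), boundary conditions change the energy by at most $C\ell$. The standard subadditivity argument~\cite{Ruelle} then shows that the logarithm of the partition function per unit area converges to a pressure $p(z)$. The convergence is uniform in $\omega$, and parallelograms give the same limit. Conditioning on the particles outside a grid of well-separated unit squares shows that the variance of $n(\Lambda)$ is at least $\ell^2/C$, locally uniformly in $z>0$. Hence $p$ is strictly convex in $\ln z$.

The one-sided derivatives $\rho_\pm(z)$ of $p$ with respect to $\ln z$ obey $z/C\le\rho_\pm\le z$. By convexity, they enclose all limit points of $\ell^{-2}\langle n(\Lambda)\rangle^\omega_{\Lambda,z}$. There is a unique $z_0$ with $\rho_-(z_0)\le\rho_0\le\rho_+(z_0)$, and we define
\beq
h(z)=\int_{z_0}^z\frac{\sqrt{\rho_+(z')}}{2z'}\,dz' .
\eeq
The largest equilibrium clustering at fugacity $z$ is
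\beq
c_+(z)=\lim_{\ell\to\infty}\sup_\omega\frac{\langle c\,e^{-W(0,\cdot)}\rangle^\omega_{\Lambda,z}}{\langle e^{-W(0,\cdot)}\rangle^\omega_{\Lambda,z}},
\label{equ:cpm}
\eeq
and $c_-$ is defined with an infimum. The suprema are continuous in $z$ and decrease with $\ell$, so $c_+$ is upper semicontinuous.

A \emph{local observable} is a function $A$ of the particles in a bounded set $B$, with $|A|\le C[1+n(B)]$. We say that the fluid is \emph{mixing below} $z_*\in(0,\infty]$ if, for every such $A$ and every $z_1<z_*$,
\beq
\sup_{z\le z_1}\sup_{\omega,\omega'}\big|\langle A\rangle^\omega_{\Lambda,z}-\langle A\rangle^{\omega'}_{\Lambda,z}\big|\le C\ell^{-3}.
\label{equ:mix}
\eeq
This is a purely static condition. Standard arguments establish it, with exponential decay, in two cases.

(i) \emph{One can always take $z_*=1/(4\pi r_c^2)$, whatever the cap.} The Gibbs measure is stationary for a process with birth rate $ze^{-W}$ and unit death rate. Couple two copies with different boundary conditions, sharing births and deaths as far as possible~\cite{SS}. The stationary density $m$ of unshared particles obeys $m\le z$. Further than $2$ from the boundary it also obeys $m(x)\le z\int_{|y-x|\le2}m(y)\,dy$. Iteration gives exponential decay if $4\pi z<1$.

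(ii) \emph{For fixed $v,\Theta$ and small enough $\beta$, one can take $z_*=\infty$.} Regard the contents of each unit square as a spin, whose reference law is Poisson with intensity $ze^{-\beta\Theta_\infty}$. By (\ref{equ:sat}) these spins have finite-range interactions of size $O(\beta)$, uniformly in $z$. Dobrushin's theorem~\cite{Georgii} gives exponential decay of boundary effects for all sufficiently weak interactions of this kind, independently of the reference law.

In both cases, Poisson domination and the Cauchy-Schwarz inequality extend the decay to unbounded $A$.

Below $z_*$, averages converge locally uniformly to translation-invariant limits $\langle A\rangle_z$, which are therefore continuous in $z$. Hence $c_+=c_-=\ceq$ and $\rho_+=\rho_-=\rho$, and $p'(z)=\rho(z)/z$ is continuous.

We will also need the stress tensor. With $\Delta$ the unit square centred at the origin, define
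\beq
\Sigma(x)=\sum_{x_i\in x+\Delta}\Sigma_i,\qquad
\Sigma_i=\mathbb{I}-\frac12\Theta'(e_i)\sum_{j\neq i}(x_i-x_j)\otimes\nabla v(x_i-x_j).
\label{equ:stress}
\eeq
This is a local observable, because $\Theta'$ vanishes for saturated particles. It obeys the virial theorem
\beq
\langle\Sigma\rangle_z=p(z)\,\mathbb{I},\qquad z<z_* .
\label{equ:virial}
\eeq
Indeed, let $\Xi_\tau$ be the partition function in $e^{\tau B}\Lambda$, for a matrix $B$. A change of variables gives $\partial_\tau\ln\Xi_\tau=\langle\sum_i\Sigma_i\rangle:B$, which equals $\ell^2e^{\tau\,{\rm tr}B}[\langle\Sigma\rangle_z:B+o(1)]$ by (\ref{equ:mix}). Integrating over $0\le\tau\le1$ and using $\ln\Xi_\tau=\ell^2[p\,e^{\tau\,{\rm tr}B}+o(1)]$ gives $\langle\Sigma\rangle_z:B=p\,{\rm tr}B$.

\subsection{Biased ensembles in large systems: scaling function and density profile}

To measure the density at distance $e^u$ from the tagged particle, fix a smooth probability density $k$ with support in $(0,1)$, and set
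\beq
g_u(x)=\frac{k(\ln|x|-u)}{2\pi|x|^2},\qquad \hat\rho_u=\sum_{i\ge1}g_u(x_i-x_0).
\label{equ:gu}
\eeq

\begin{theorem}\label{thm:main}
Suppose that the fluid is mixing below $z_*>z_0$, and define
\beq
\Psi(\lambda)=\sup_{0\le z<z_*}\big[\lambda\ceq(z)-2\pi D_0h(z)^2\big].
\label{equ:Psi}
\eeq
Then $\Psi_L(\lambda)\to\Psi(\lambda)$ for every $\lambda$ such that
\beq
\Psi(\lambda)>\max(\lambda,0)\,c_{\max}-2\pi D_0h(z_*)^2 .
\label{equ:range}
\eeq
If in addition the maximiser $z_\lambda$ is unique, then $\langle c\rangle_s\to\ceq(z_\lambda)$ for $s=\lambda/\ln L$. For each $0<a<1$, the density $\hat\rho_{a\ln L}$ in the biased steady state then converges in probability to $\rho(z^{(a)})$, where
\beq
h(z^{(a)})=(1-a)\,h(z_\lambda).
\label{equ:profile}
\eeq
\end{theorem}

Since $dp=\rho\,dz/z$, formula (\ref{equ:Psi}) is the same as (\ref{equ:intro}). Condition (\ref{equ:range}) prevents the bias from driving the fluid out of the mixing range. It always holds in an interval around $\lambda=0$. If $c$ vanishes for an isolated particle and $|h(0)|<h(z_*)$, which is true at low density, it holds for all $\lambda\le0$. In case (ii) it holds for all $\lambda$ and all $\rho_0$.

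The second result needs no mixing, so it also applies to solids and at phase coexistence.

\begin{theorem}\label{thm:all}
There is a constant $\kappa>0$ such that, for every $\rho_0$ and $\lambda$,
\begin{align}
\liminf_{L\to\infty}\Psi_L(\lambda)&\ge\sup_{z\geq0}\Big[\min_\pm\lambda c_\pm(z)-2\pi D_0h(z)^2\Big],\label{equ:lower}\\
\limsup_{L\to\infty}\Psi_L(\lambda)&\le\sup_{z\geq0}\Big[\max_\pm\lambda c_\pm(z)-\kappa(\sqrt z-\sqrt{z_0})^2\Big].\label{equ:upper}
\end{align}
\end{theorem}

Because $\Psi_L$ is convex and $\Psi_L(0)=0$, these bounds fix the scale of the response. If $s\ln L\to0$, then (\ref{equ:upper}) confines the limit points of $\langle c\rangle_s$ to the equilibrium range $[c_-(z_0),c_+(z_0)]$. If $s\ln L\to-\infty$ and $c$ vanishes for an isolated particle, then (\ref{equ:lower}) with $z=0$ gives $\langle c\rangle_s\to0$.

In both theorems, the statements about the free energy also hold for $\psi_L(s,\tobs)$, provided that $\tobs/L^2$ is bounded away from zero. This includes the diffusive scaling of $\tobs$ used in the simulations of~\cite{DJ}.

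\section{Local equilibrium under a weak bias}\label{sec:local}

This section gives quantitative versions of the one-block and two-block estimates of hydrodynamic theory~\cite{GPV}. It does not use (\ref{equ:mix}).

\subsection{States with a small Dirichlet form}

The maximiser of (\ref{equ:var}) is positive and unique, so it is invariant under translations and under permutations of the untagged particles. It is therefore a function of the configuration $\omega$ of those $N$ particles, seen from the tagged one. From now on $U$, $W$ and the Gibbs averages include a particle fixed at the origin.

Let $d\omega$ be Lebesgue measure on $n$-particle configurations, divided by $n!$. A \emph{state} is a function $\phi>0$ of $N$ particles with $\int\phi^2e^{-U}d\omega=1$. We write $\E$ for the corresponding average, and
\beq
\DD(B)=\E\sum_{x_i\in B}|\nabla_i\ln\phi|^2 .
\eeq
Without an argument, $\DD$ refers to the whole system. Discarding the term $i=0$ in (\ref{equ:var}) shows that the maximiser obeys
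\beq
\Psi_L(\lambda)\le\lambda\,\E c-\DD\ln L .
\label{equ:drop}
\eeq
Since $\Psi_L\ge-|\lambda|c_{\max}$, it has
\beq
\DD\le C/\ln L .
\label{equ:small}
\eeq
The rest of this section applies to any sequence of states that satisfies (\ref{equ:small}).

For configurations of $N-1$ particles, define
\[
f_x(\omega)=\phi(\omega+x),\qquad \|f\|^2=\int f^2e^{-U}d\omega,\qquad [F]_x=\int Ff_x^2e^{-U}d\omega .
\]
Singling out one particle gives the insertion identity, which is a form of the Georgii-Nguyen-Zessin formula~\cite{NZ}:
\beq
\E\sum_{x\in\omega}\Phi(x,\omega-x)=\int\big[\Phi(x,\cdot)\,e^{-W(x,\cdot)}\big]_x\,dx .
\label{equ:ins}
\eeq
For probability densities $g,g'$, let
\[
\QQ(g,g')=\iint g(x)g'(y)\,\|f_x-f_y\|^2\,dx\,dy .
\]
Let $S$ be a square, an annulus of fixed shape, or the whole system. If $g$ and $g'$ are supported in $S$ and bounded by $\delta$, then
\beq
\QQ(g,g')\le C\big[1+\ln(\delta|S|)\big]\,\DD(S).
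\label{equ:poinc}
\eeq
This is where the dimension enters. Trudinger's inequality~\cite{Trudinger} states that if $f$ has mean zero on $S$ and $\int_S|\nabla f|^2=1$, then $|S|^{-1}\int_Se^{\alpha f^2}\le C$, where $\alpha>0$ and $C$ depend only on the shape of $S$. The entropy inequality then gives $\alpha\int gf^2\le\ln(\delta|S|)+\ln C$. Apply this to the function $x\mapsto f_x(\omega)$ with its mean subtracted, and integrate over $\omega$. Since $e^{-U(\omega)}\le Ce^{-U(\omega+x)}$ by (\ref{equ:sat}), we obtain (\ref{equ:poinc}).

Equation (\ref{equ:ins}) gives $\int\|f_x\|^2dx\le CN$. Combining this with (\ref{equ:small}) and with (\ref{equ:poinc}) for $g'=L^{-2}$, we find for every probability density $g\le1$ and every unit square $\Delta$ that
\beq
\int g(x)\|f_x\|^2dx\le C,\qquad \E\,n(\Delta)\le C .
\label{equ:dens}
\eeq

\subsection{Measuring the local fugacity}

Following the test-particle method~\cite{Widom}, we estimate the fugacity in the region covered by a probability density $g$ as
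\beq
\hat z_g(\omega)=\sum_{x\in\omega}g(x)\,e^{W(x,\omega-x)} .
\eeq
Call a function $F$ \emph{$\delta$-slow} if $|F|\le C$ and if adding any particle changes $F$ by at most $C\delta$. For $g\le\delta$, the second bound in (\ref{equ:sat}) shows that adding a particle changes $\hat z_g$ by at most $C\delta$. Bounded Lipschitz functions of $\hat z_g$ are therefore $\delta$-slow. For any $\delta$-slow $F$ and any $g\le1$, Eqs.~(\ref{equ:ins},\ref{equ:dens}) give
\beq
\E[\hat z_gF]=\int g(y)\,[F(\cdot+y)]_y\,dy=\int g(y)\,[F]_y\,dy+O(\delta).
\label{equ:est}
\eeq

\begin{lemma}\label{lem:two}
If $g,g'\le\delta\le1$, then $\E(\sqrt{\hat z_g}-\sqrt{\hat z_{g'}})^2\le4\QQ(g,g')+C\sqrt\delta$.
\end{lemma}

\begin{proof}
For $X,Y,\tau>0$ one has
\beq
(1-\tau)X+(1-1/\tau)Y\le(\sqrt X-\sqrt Y)^2 .
\label{equ:hell}
\eeq
If $\tau$ is the point of $[\frac12,2]$ closest to $\sqrt{Y/X}$, the left side is at least half the right side. Make this choice for $X=\hat z_g+\sqrt\delta$ and $Y=\hat z_{g'}+\sqrt\delta$. Then $\tau$ and $1/\tau$ are $\sqrt\delta$-slow, and
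\[
(\sqrt{\hat z_g}-\sqrt{\hat z_{g'}})^2\le2(\sqrt X-\sqrt Y)^2+2\sqrt\delta\le4\big[(1-\tau)\hat z_g+(1-1/\tau)\hat z_{g'}\big]+2\sqrt\delta .
\]
By (\ref{equ:est}), the average of the last square bracket is $\iint g(x)g'(y)\{[1-\tau]_x+[1-1/\tau]_y\}\,dx\,dy+O(\sqrt\delta)$. Using (\ref{equ:hell}) with $X=f_x^2$ and $Y=f_y^2$ bounds this integral by $\QQ(g,g')$.
\end{proof}

\subsection{The local Gibbs property}

Now let $\Lambda$ be a square of side $\ell$ in any position, and let $g_\Lambda$ be the uniform density on it.

\begin{lemma}\label{lem:one}
Let $g\le\delta\le1$, let $F$ be $\delta$-slow, and put $\varepsilon=\delta+\QQ(g_\Lambda,g)^{1/2}$. If $F\ge0$ then
\beq
\E[F\,n(\Lambda)]\le\ell^2\big(\E[F\hat z_g]+C\varepsilon\big).
\label{equ:tail}
\eeq
If $F$ vanishes for $\hat z_g>z_1$, and $A$ depends on the particles in $\Lambda$ with $|A|\le C[1+n(\Lambda)]$, then
\beq
\Big|\E\big[F\,\big(A-\langle A\rangle^\omega_{\Lambda,\hat z_g}\big)\big]\Big|\le e^{C\ell^2}\varepsilon ,
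\label{equ:one}
\eeq
where $C$ may depend on $z_1$.
\end{lemma}

\begin{proof}
If $|\Phi|\le1$ then $|[\Phi]_x-[\Phi]_y|\le\|f_x-f_y\|(\|f_x\|+\|f_y\|)$. So, by (\ref{equ:dens}),
\beq
\iint g_\Lambda(x)g(y)\,\big|[\Phi(x,\cdot)]_x-[\Phi(x,\cdot)]_y\big|\,dx\,dy\le C\QQ(g_\Lambda,g)^{1/2}.
\label{equ:swap}
\eeq
Inequality (\ref{equ:tail}) follows from (\ref{equ:ins},\ref{equ:est},\ref{equ:swap}) and $e^{-W}\le1$.

For (\ref{equ:one}) we follow the idea of Stein's method for Gibbs processes~\cite{SS}, and write $B_z=A-\langle A\rangle^\omega_{\Lambda,z}$ as a difference of removal and insertion terms. Define
\[
T_\tau(\omega)=\int(\tau z)^{|\xi|}\,e^{U(\omega)-U(\omega+\xi)}B_z(\omega+\xi)\,d\xi ,\qquad
J_z(x,\omega)=\int_0^1(1-\tau)^{|\omega\cap\Lambda|}\,T_\tau(\omega+x)\,d\tau ,
\]
where $\xi$ runs over all finite configurations in $\Lambda$. Then $T_0=B_z$, and $T_1(\omega)=0$ if $\Lambda$ is empty. Also $\partial_\tau T_\tau(\omega)=z\int_\Lambda e^{-W(x,\omega)}T_\tau(\omega+x)\,dx$. Integrating the derivative of $(1-\tau)^{|\omega\cap\Lambda|}T_\tau(\omega)$ therefore gives
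\beq
B_z(\omega)=\sum_{x\in\omega\cap\Lambda}J_z(x,\omega-x)-z\int_\Lambda e^{-W(x,\omega)}J_z(x,\omega)\,dx .
\label{equ:stein}
\eeq
Adding particles cannot lower $U$. Hence, for bounded $z$, both $T_\tau$ and $\partial_zT_\tau$ are bounded by $(1+|\omega\cap\Lambda|)e^{C\ell^2}$. The $\tau$-integral cancels the first factor, so $|J_z|+|\partial_zJ_z|\le e^{C\ell^2}$.

Set $z=\hat z_g(\omega)$ in (\ref{equ:stein}), multiply by $F$ and average. Write $\Phi(x,\omega)=F(\omega)J_{\hat z_g(\omega)}(x,\omega)$. In the first term, evaluating $F$ and $\hat z_g$ at $\omega-x$ causes an error of at most $e^{C\ell^2}\delta$. By (\ref{equ:ins}) this term then becomes $\int_\Lambda[\Phi e^{-W}(x,\cdot)]_x\,dx$.

In the second term we use the first equality of (\ref{equ:est}). A particle $y$ further than $2$ from $\Lambda$ affects $\Phi e^{-W}$ only through $F$ and $\hat z_g$. The remaining positions $y$ have total weight $\int g\|f_y\|^2\le C\delta\ell^2$. Up to an error $e^{C\ell^2}\delta$, the second term is thus $\int_\Lambda\int g(y)[\Phi e^{-W}(x,\cdot)]_y\,dy\,dx$. The difference of the two terms is bounded by (\ref{equ:swap}).
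\end{proof}

\subsection{Fugacity near the tagged particle and in the bulk}

Let $\zin$ be the estimator for the uniform density $g_{\rm in}$ on a square of side $\ln L$ around the origin. Since $\E\zin\le C$, we can pass to a subsequence along which its law converges to some $\nu$. For a fixed square $\Lambda$ around the origin, (\ref{equ:poinc}) gives $\QQ(g_\Lambda,g_{\rm in})\le C\ln\ln L/\ln L$. Apply (\ref{equ:one}) with $A=c$, taking for $F$ a Lipschitz cutoff of $\zin$. Let $L\to\infty$, then remove the cutoff, and then let $\ell\to\infty$. By (\ref{equ:cpm}),
\beq
\int c_-\,d\nu\le\liminf\E c\le\limsup\E c\le\int c_+\,d\nu .
\label{equ:in}
\eeq

Let $\zout$ be the estimator for $g=L^{-2}$, which is bounded. We claim that
\beq
\zout\to z_0\quad\text{in probability.}
\label{equ:out}
\eeq
Take $z'>z_0$ and a Lipschitz function $F(\zout)\ge0$ that vanishes below $z'$. Apply (\ref{equ:one}) to $A=n(\Lambda)$ and average over the position of $\Lambda$. The average of $\QQ(g_\Lambda,g)$ is $\QQ(g,g)\le C\DD$, and the average of $n(\Lambda)$ is $\ell^2N/L^2$. Squares near the origin form a vanishing fraction. Since the Gibbs density increases with $z$,
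\[
\rho_0\,\E F\ge\ell^{-2}\inf_\omega\langle n(\Lambda)\rangle^\omega_{\Lambda,z'}\;\E F-o(1).
\]
For large $\ell$ the coefficient on the right exceeds $\rho_0$, because $\rho_-(z')>\rho_0$. Hence $\E F\to0$. The argument for $z'<z_0$ is the same, which proves (\ref{equ:out}).

Lemma~\ref{lem:two} and (\ref{equ:poinc}) give $\E(\sqrt{\zin}-\sqrt{\zout})^2\le\kappa^{-1}\DD\ln L+o(1)$, where $\kappa$ depends only on the interaction. Inserting this in (\ref{equ:drop}) and using (\ref{equ:in},\ref{equ:out}) proves the upper bound (\ref{equ:upper}).

\section{Biasing one particle}\label{sec:one}

\subsection{Lower bound: localising the tagged particle}\label{sec:lower}

Fix $z>0$ and $0<a_0<a_1<1$. Choose a smooth positive function $\zeta(a)$ that equals $z$ for $a\le a_0$ and $z_0$ for $a\ge a_1$. In (\ref{equ:var}) we use the trial function
\beq
\phi\propto\varphi(x_0/\ln L)\prod_{i\ge1}\gamma(x_i),\qquad z_0\,\gamma(x)^2=\zeta\Big(\frac{\ln|x|}{\ln L}\Big),
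\label{equ:trial}
\eeq
where $\varphi$ is smooth with compact support. Since $W$ is bounded, the density of $x_0$ is within a constant factor of the normalised $\varphi^2$. The term $i=0$ in (\ref{equ:var}) is therefore $O(1/\ln^2L)$, which is negligible.

Conditioning on $x_0$ gives a state with the fixed particle at $x_0$, for which $f_x=\gamma(x)f$ with $\|f\|\le C$. It satisfies (\ref{equ:small}) uniformly in $x_0$, because $\DD\le\|f\|^2\int|\nabla\gamma|^2$. Let $g$ be uniform on any square of side $\ln L$, and put $X=\hat z_g-\zout\int g\gamma^2$. Here $[F]_x$ is proportional to $\gamma(x)^2$, and $L^{-2}\int\gamma^2\to1$. So (\ref{equ:est}) gives $\E[XF]\to0$ for $F=\max(-1,\min(X,1))$. With (\ref{equ:out}), this yields
\beq
\E\Big|\hat z_g-z_0\int g\gamma^2\Big|\to0 ,
\eeq
uniformly in the position of the square.

In particular $\zin\to z$, and (\ref{equ:in}) places the limit points of $\E c$ in $[c_-(z),c_+(z)]$. For a square $\Lambda$ at distance $L^a$, we use (\ref{equ:one}) for bounded $\hat z_g$ and (\ref{equ:tail}) for large $\hat z_g$. This gives
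\[
\limsup_{L\to\infty}\E\,n(\Lambda)\le\sup_\omega\langle n(\Lambda)\rangle^\omega_{\Lambda,\zeta(a)} .
\]
Now $\DD=\E\sum_i|\nabla\ln\gamma(x_i)|^2$, and the summand varies slowly on the scale $\ell$. Let $L\to\infty$ and then $\ell\to\infty$, using Fatou's lemma and (\ref{equ:dens}). The result is
\beq
\limsup\,\DD\ln L\le2\pi\int_0^1\rho_+(\zeta)\,\frac{\zeta'^2}{4\zeta^2}\,da=2\pi\int_0^1\Big[\frac{d}{da}h(\zeta(a))\Big]^2da .
\eeq
Approximating the profile for which $h(\zeta(a))$ is linear brings this arbitrarily close to $2\pi h(z)^2$. The value $z=0$ follows by continuity, since small fugacities are mixing. This proves (\ref{equ:lower}), and completes Theorem~\ref{thm:all}.

For finite observation times, the spectral theorem gives $\psi_L(s,\tobs)\le\psi_L(s)$. For the converse, let $w_t$ be the average of $e^{s\int_0^tc}$ as a function of the initial positions. With $\phi$ as in (\ref{equ:trial}),
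\[
\partial_t\int\phi^2\ln w_t\,d\mu=\int\big(sc\,\phi^2+\phi^2|\nabla\ln w_t|^2-2\phi\nabla\phi\cdot\nabla\ln w_t\big)d\mu\ge\int\big(sc\,\phi^2-|\nabla\phi|^2\big)d\mu .
\]
Jensen's inequality gives $\ln\int w_t\,d\mu\ge\int\phi^2\ln(w_t/\phi^2)\,d\mu$. So the lower bound changes by at most $\tobs^{-1}\int\phi^2\ln\phi^2d\mu$. The function $\ln\gamma$ is bounded and vanishes beyond $L^{a_1}$. Using (\ref{equ:dens}) for both $\phi^2\mu$ and $\mu$, and Jensen's inequality for the normalisation of $\phi$, this relative entropy is $O(L^{2a_1})$. The change is thus $o(1/\ln L)$ if $\tobs\ge L^2/C$.

\subsection{Upper bound: force balance}

We now assume mixing below $z_*$. Write $\hat z_u$ for the estimator with the density $g_u$ of (\ref{equ:gu}), and define
\[
d_u=\E\sum_ik(\ln|x_i|-u)\,|\nabla_i\ln\phi|^2,\qquad\text{so that}\quad\int d_u\,du=\DD .
\]

\begin{lemma}\label{lem:cap}
Let $H$ be a function with $H'=\theta_0h'$, where $0\le\theta_0\le1$ is continuous with compact support in $(0,z_*)$. For states satisfying (\ref{equ:small}) and for $0<a<a'<1$,
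\beq
\Big|\sqrt{\E H(\hat z_{a'\ln L})^2}-\sqrt{\E H(\hat z_{a\ln L})^2}\Big|\le\left[\frac{(a'-a)\ln L}{2\pi}\int_{a\ln L}^{a'\ln L}d_u\,du\right]^{1/2}+o(1).
\label{equ:cap}
\eeq
The same holds for $a=0$ or $a'=1$, with $\zin$ or $\zout$ as the corresponding estimator.
\end{lemma}

\begin{proof}
Take $a\ln L\le u\le a'\ln L$ and put $r=e^u$. Let $B$ be the annulus $r\le|x|\le er$, and let $B^+$ be the annulus $r/e\le|x|\le e^2r$. Let $\hat z(x)$ be the estimator for the uniform density $g^x$ on a square of side $\sqrt r$ around $x$. Set
\[
\ell=\lfloor(\ln L)^{2/5}\rfloor,\qquad \epsilon_u=\DD(B^+)+L^{-a/3}.
\]
Then $e^{C\ell^2}=L^{o(1)}$, and integration over the range of $u$ gives
\beq
\int(\ell^{-3}+\epsilon_u)\,du\to0,\qquad\int\sqrt{\epsilon_u}\,du\le C .
\label{equ:sum}
\eeq

\emph{Replacing local observables.} The average of $g^x$ over $x\in B$ is supported in $B^+$ and bounded by $C/r^2$. Lemma~\ref{lem:two} and (\ref{equ:poinc}) therefore give
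\beq
r^{-2}\int_B\E\big(\sqrt{\hat z(x)}-\sqrt{\hat z_u}\big)^2dx\le C\epsilon_u .
\label{equ:flat}
\eeq
Fix $z_1<z_2<z_3<z_*$, and a Lipschitz cutoff $\theta$ that equals $1$ below $z_2$ and $0$ above $z_3$. Let $F$ be $r^{-2}$-slow and vanish for $\hat z_u>z_1$. For a local observable $A$ with translates $A_x$, we claim that
\beq
r^{-2}\int_B\Big|\E\big[F\,\big(A_x-\theta(\hat z(x))\langle A\rangle_{\hat z(x)}\big)\big]\Big|\,dx\le C(\ell^{-3}+\epsilon_u).
\label{equ:repl}
\eeq
For the part $\theta(\hat z(x))A_x$, use (\ref{equ:one}) and (\ref{equ:mix}) in a square $\Lambda$ of side $\ell$ around $x$. By (\ref{equ:poinc}), the average of $\QQ(g_\Lambda,g^x)$ over $x$ is at most $C\DD\,r^{-1}\ln r$. The error from (\ref{equ:one}) is then $L^{o(1)}r^{-1/2}\le\epsilon_u$. For the part $(1-\theta)A_x$, use (\ref{equ:tail}) in a square of fixed size. Where $F(1-\theta)\neq0$ we have $1+\hat z(x)\le C(\sqrt{\hat z(x)}-\sqrt{\hat z_u})^2$, so this part is controlled by (\ref{equ:flat}). This proves (\ref{equ:repl}).

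Taking $A=n(\Delta)$, and using (\ref{equ:flat}) and the continuity of $\rho$, we also obtain
\beq
\E\big[F\,(\hat\rho_u-\rho(\hat z_u))\big]\to0\quad\text{uniformly in }u .
\label{equ:rho}
\eeq

\emph{Integrating by parts.} Now let $F=F(\hat z_u)$, for a Lipschitz function supported in $(0,z_1]$. The radial field $G(x)=x\,g_u(x)$ obeys
\[
\nabla\cdot G=-\partial_ug_u,\qquad |G|^2=\frac{g_u\,k(\ln|x|-u)}{2\pi},\qquad |\nabla^jG|\le Cr^{-1-j}.
\]
Let $F_i$ be $F$ evaluated at $\omega-x_i$, which does not depend on $x_i$. Integration by parts in $x_i$ gives
\beq
\E\sum_iF_i\big[\nabla\cdot G(x_i)-G(x_i)\cdot\nabla_iU\big]=-2\,\E\sum_iF_i\,G(x_i)\cdot\nabla_i\ln\phi .
\eeq
Every pair force involves an unsaturated particle, so $\sum_{x_i\in B}|\nabla_iU|\le Cn(B^+)$. By (\ref{equ:dens}), replacing $F_i$ by $F$ on the left costs $O(1/r)$. Expanding $G(x_i)-G(x_j)$ to first order and using (\ref{equ:stress}) turns the left side into $\E[F\int\Sigma:\nabla G\,dx]+O(1/r)$. On the right we use the Cauchy-Schwarz inequality, and (\ref{equ:rho}) with $F^2$ in place of $F$. Hence
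\beq
\Big|\E\Big[F\int\Sigma:\nabla G\,dx\Big]\Big|\le\Big\{\frac{2d_u}{\pi}\big(\E[F^2\rho(\hat z_u)]+o(1)\big)\Big\}^{1/2}+\frac Cr .
\label{equ:force}
\eeq

\emph{Identifying the pressure gradient.} By (\ref{equ:repl}) and (\ref{equ:virial}), we may replace $\Sigma:\nabla G$ by $(\theta p)(\hat z(x))\,\nabla\cdot G$. This is the step that removes the shear stress. Since $p'$ is continuous, for each $\eta>0$ there is a $C_\eta$ such that
\[
|(\theta p)(z)-p(z')-p'(z')(z-z')|\le\eta\,|\sqrt z-\sqrt{z'}|+C_\eta(\sqrt z-\sqrt{z'})^2
\]
for all $z'\le z_1$ and $z\ge0$. We apply this with $z=\hat z(x)$ and $z'=\hat z_u$, and bound the errors by (\ref{equ:flat}). Terms independent of $x$ drop out because $\int\nabla\cdot G=0$. Also $\int\hat z(x)\,\nabla\cdot G\,dx=-\partial_u\hat z_u$, up to an error whose mean modulus is $O(r^{-1/2})$. Therefore, if $M'=Fp'$,
\beq
\Big|\frac{d}{du}\E M(\hat z_u)+\E\Big[F\int\Sigma:\nabla G\,dx\Big]\Big|\le C\ell^{-3}+C\eta\sqrt{\epsilon_u}+C_\eta\epsilon_u .
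\label{equ:lin}
\eeq
Since $\eta$ is arbitrary, (\ref{equ:sum}) shows that the $u$-integral of the left side tends to zero.

\emph{Integrating over scales.} The continuous function $F_0=\theta_0H/\sqrt\rho$ satisfies $F_0p'=(H^2)'$ and $F_0^2\rho\le H^2$. Given $\alpha>0$, choose a Lipschitz $F$ close enough to $F_0$, and a constant of integration in $M$, such that $|M-H^2|\le\alpha$ and $F^2\rho\le H^2+\alpha$. Then $y(u)=\E M(\hat z_u)+3\alpha$ is at least $2\alpha$. For large $L$, Eqs.~(\ref{equ:force},\ref{equ:lin}) give
\[
\Big|\frac{d\sqrt y}{du}\Big|\le\sqrt{\frac{d_u}{2\pi}}+R_u,\qquad\int R_u\,du\to0 .
\]
Integrating, applying the Cauchy-Schwarz inequality and letting $\alpha\to0$ proves (\ref{equ:cap}).

Finally, Lemma~\ref{lem:two} and (\ref{equ:small},\ref{equ:poinc}) give
\[
\E(\sqrt{\zin}-\sqrt{\hat z_{a\ln L}})^2\le Ca+o(1),\qquad \E(\sqrt{\zout}-\sqrt{\hat z_{a'\ln L}})^2\le C(1-a')+o(1).
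\]
Since $H$ is a Lipschitz function of $\sqrt z$, the end points follow on letting $a\to0$ or $a'\to1$.
\end{proof}

Apply the lemma to the maximiser of (\ref{equ:var}), with $a=0$, $a'=1$ and $H(z_0)=0$. Use (\ref{equ:out}), and then let $\theta_0$ increase to $1$. With $\bar h(z)=h(\min(z,z_*))$, monotone convergence gives $\liminf\DD\ln L\ge2\pi\int\bar h^2d\nu$. From (\ref{equ:drop},\ref{equ:in}),
\beq
\limsup\Psi_L(\lambda)\le\int\Big[\max_\pm\lambda c_\pm(z)-2\pi\bar h(z)^2\Big]\nu(dz).
\label{equ:final}
\eeq
The integrand is at most $\Psi(\lambda)$ for $z<z_*$. By (\ref{equ:range}) it is strictly smaller for $z\ge z_*$. Every subsequence has a further subsequence to which this applies. Together with (\ref{equ:lower}), this proves that $\Psi_L(\lambda)\to\Psi(\lambda)$.

\subsection{Density profile}

Suppose that the maximiser $z_\lambda$ is unique, and write $h_\lambda=h(z_\lambda)$. Equality in (\ref{equ:final}) forces $\zin\to z_\lambda$ in probability. Then $\E c\to\ceq(z_\lambda)$ by (\ref{equ:in}), and $\limsup\DD\ln L\le2\pi h_\lambda^2$ by (\ref{equ:drop}).

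Let $\nu_a$ be a limiting law of $\hat z_{a\ln L}$. Apply Lemma~\ref{lem:cap} on $[0,a]$ with $H(z_\lambda)=0$, and on $[a,1]$ with $H(z_0)=0$. The two integrals of $d_u$ add up to at most $\DD$. Letting $\theta_0$ increase to $1$ gives
\beq
h_\lambda^2\ge\int\Big[\frac{(\bar h-h_\lambda)^2}{a}+\frac{\bar h^2}{1-a}\Big]d\nu_a=h_\lambda^2+\int\frac{[\bar h-(1-a)h_\lambda]^2}{a(1-a)}\,d\nu_a .
\eeq
Hence $\hat z_{a\ln L}$ converges in probability to the solution $z^{(a)}$ of (\ref{equ:profile}). Now use (\ref{equ:rho}), taking for $F$ the difference $\hat\rho_u-\rho(z^{(a)})$, truncated to $[-1,1]$ and multiplied by a cutoff of $\hat z_u$. This gives the convergence of the density and completes Theorem~\ref{thm:main}.

\subsection{Discussion: phase transitions and motion of the tagged particle}

Equation (\ref{equ:profile}) describes the long-ranged response in the non-linear regime. If $z_\lambda\neq z_0$, a bias that vanishes as $L\to\infty$ changes the density by a finite amount at every distance $L^a$ with $a<1$.

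Two further features can be seen in the ideal gas, $\Theta=0$. Let $c=1$ if another particle lies in a disc of area $b$ around the tagged one, and $c=0$ otherwise. Theorem~\ref{thm:main} holds for all $\lambda$, with
\beq
\Psi(\lambda)=\max_{y\ge0}\big[\lambda(1-e^{-by^2})-2\pi D_0(y-y_0)^2\big],\qquad y_0=\sqrt{\rho_0}.
\label{equ:ideal}
\eeq

First, $\Psi$ can be singular. Stationary points satisfy $\lambda b/(2\pi D_0)=(1-y_0/y)e^{by^2}$. The right side decreases where $2by^2(y_0-y)>y_0$, which happens on an interval exactly when $b\rho_0>27/8$. Stationary points in that interval are local minima, so the maximiser jumps across it as $\lambda$ decreases. The result is a first-order dynamical phase transition, in which a void opens around the tagged particle.

Second, $\Psi$ does not determine the variance $\chi_L=\psi_L''(0)=2\int_0^\infty{\rm Cov}[c(t),c(0)]\,dt$. Suppose that the tagged particle has displacement $X$ after time $t$. Any other particle is outside the disc at both times $0$ and $t$ with probability $(1-b/L^2)^2+L^{-2}\Gamma_t(X)$, where
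\[
\Gamma_t(X)=L^{-2}\sum_{q\ne0}|b_q|^2\,e^{-D_0q^2t+iq\cdot X}
\]
and $b_q$ is the Fourier transform of the indicator of the disc. Expand the $N$th power of this probability to first order in $\Gamma_t$. Since $|\Gamma_t|\le C/(1+t)$, the remainder contributes $O(1)$ to $\chi_L$. Averaging over $X$ doubles the decay rate, so
\beq
\chi_L\sim\frac{\rho_0e^{-2b\rho_0}}{L^2}\sum_{q\ne0}\frac{|b_q|^2}{D_0q^2}\sim\frac{\rho_0b^2e^{-2b\rho_0}}{2\pi D_0}\ln L=\frac12\Psi''(0)\ln L ,
\eeq
where $\sim$ means that the ratio tends to one, and the last step follows by expanding (\ref{equ:ideal}). The limit $L\to\infty$ therefore does not commute with the second derivative at $\lambda=0$. Treating the tagged particle as stationary, as in~\cite{DJ}, gives the correct large deviations at fixed $\lambda$. In this example it overestimates the variance by a factor of two.

\section{Biasing several particles}\label{sec:many}

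Now tag a fixed number $m$ of particles, and let $\psi^{(m)}_L(s)$ be the free energy for the sum of their clusterings. If $m\lambda$ satisfies the conditions of Theorem~\ref{thm:main}, then
\beq
(\ln L)\,\psi_L^{(m)}(\lambda/\ln L)\to\Psi(m\lambda).
\eeq
For the upper bound, the functional in (\ref{equ:var}) becomes an average of $m$ functionals, each with bias $ms$ on one particle. Hence $\psi^{(m)}_L(s)\le\psi_L(ms)$.

For the lower bound, use (\ref{equ:trial}) with one factor $\varphi$ for each tagged particle. Their joint density is within a constant factor of a product, so their separations diverge in probability. After conditioning on their positions, the argument of Sec.~\ref{sec:lower} applies to each of them, while the cost of the profile $\gamma$ is paid only once.

Independent responses would give $m\Psi(\lambda)$. By convexity this is strictly smaller, unless $\Psi$ is linear between $0$ and $m\lambda$. The particles thus gain by sharing one cluster or void, as was found for two tags in one dimension in~\cite{DJ}.

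\section{Conclusion}\label{sec:conc}

We have derived the two-dimensional scaling form proposed in~\cite{DJ} from the dynamics of interacting Brownian particles. The scaling function (\ref{equ:Psi}) and the profile (\ref{equ:profile}) depend only on $D_0$, the equation of state and the equilibrium clustering. They can therefore be evaluated without sampling any rare trajectories.

Two restrictions remain. The first is the mixing condition, which is expected to hold in an ordinary fluid phase but which we have verified only at low fugacity or high temperature. For the capped WCA potential at the density simulated in~\cite{DJ}, Theorem~\ref{thm:all} is unconditional, while Theorem~\ref{thm:main} relies on (\ref{equ:mix}). The main role of mixing is to remove the shear stress. A solid might support part of the pressure difference elastically, so the lower bound (\ref{equ:lower}) need not be sharp there.

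The second is the cap on the energy. It can be arbitrarily high, but we have not proved the result for $K=\infty$. The cap ensures that particles can pass through any dense region, which is needed for (\ref{equ:poinc}). Removing it would require control of long-lived jammed structures, and for hard particles such structures exist even at vanishing density~\cite{DC}. Whether they can affect the large deviations of a smooth potential is an open question.

\end{document}
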